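\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\UU}{\mathcal U}
\newcommand{\id}{\mathrm{id}}
\newcommand{\defeq}{\mathrel{:\equiv}}
\newcommand{\VertArr}{\mathrm{Vert}}
\newcommand{\comma}[2]{#1\mathbin{\downarrow}#2}

\begin{document}

\title[Characterizing two-sided cartesian fibrations]{A short proof of the characterization of two-sided cartesian fibrations of synthetic $(\infty,1)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Weinberger's characterization theorem for two-sided cartesian fibrations in Riehl--Shulman's simplicial homotopy type theory. The lifting conditions can be checked in each variable separately, because a dependent sum of adjunctions is an adjunction. Substituting a cartesian lift into a cocartesian lift then produces a square, and the compatibility conditions of the theorem say that its fourth side is cartesian.

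The argument uses only the basic theory of Rezk types and adjunctions. It also yields a further criterion: any family of identifications $u_!v^*e=v^*u_!e$ forces the canonical comparison arrows to be invertible.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two-sided cartesian families}

Simplicial homotopy type theory~\cite{RS} is a language for $(\infty,1)$-categories, which appear in it as Rezk types. Let $A$ and $B$ be Rezk types. A two-sided cartesian family $P:A\to B\to\UU$ has a covariant transport $u_!$ along the arrows of $A$ and a contravariant transport $v^*$ along the arrows of $B$, such that a canonical arrow $u_!v^*e\to v^*u_!e$ is always invertible.

The central characterization theorem of Weinberger~\cite[Theorem~4.8]{W}, modeled on Riehl--Verity's~\cite[Theorem~7.1.4]{RV}, gives four reformulations of this notion. Three of them ask certain fibered adjoints to be co-/cartesian functors. The fourth asks a mate to be invertible.

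Our proof rests on the fact that lifts in type theory are functions of all their arguments. We may therefore apply the cocartesian lifting operation $P_!(u,-)$ to a variable point of the cartesian lift $P^*(v,e)$. This gives a square
\[
S(t,s)\defeq P_!\big(u,\,P^*(v,e)(s)\big)(t),
\]
three of whose sides are co-/cartesian by construction. Call the fourth side $g$. The lifting functor sends a cartesian lift to $S$, and the transport functor sends it to $g$. The comparison arrow and the mate both arise by factoring $g$ through a cartesian lift. So each of the corresponding conditions says that $g$ is cartesian.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} lists the background we assume. Section~\ref{sec:one} proves the one-variable facts we need. In Section~\ref{sec:two} we apply them with a parameter and prove the characterization, Theorem~\ref{thm:main}.

\subsection{Contribution}

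We prove all the equivalences of~\cite[Theorem~4.8]{W}, under the same hypotheses and internally to the same type theory. No result of~\cite{W} or~\cite{RV} is assumed, and the one-sided Chevalley criteria are proved as well.

The proof in~\cite{W} first develops sliced cocartesian families and cocartesian fibrations in cartesian fibrations, with a characterization theorem for each. It also draws on~\cite{BW} for the closure properties of cartesian fibrations and, following~\cite{RV}, for the characterization of cartesian functors by mates. We dispense with these theories. The sliced statements become one-variable statements with a parameter, and the mate is read off from~$S$.

We also add a sixth condition, which appears to be new. It asks for lifts in each variable separately and for an arbitrary family of identifications $u_!v^*e=v^*u_!e$. It is visibly self-dual, and this gives the dual criterion at no further cost.

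\subsection{Related work}

Two-sided fibrations are due to Street~\cite{Street}. For $\infty$-categories, Haugseng--Hebestreit--Linskens--Nuiten~\cite[Section~2.3]{HHLN} show that the comparison arrows are invertible exactly when transport in one variable preserves co-/cartesian arrows in the other. This is the analytic counterpart of the first step in our proof of Theorem~\ref{thm:main}; see also~\cite[Proposition~4.7]{W}.

The results of Section~\ref{sec:one} are known. Lemma~\ref{lem:sum} is part of~\cite[Theorem~B.1]{W}, where the main step is credited to Buchholtz. The Chevalley criteria in this setting are due to Buchholtz--Weinberger~\cite[Section~5.2]{BW}. Versions for single arrows appear in~\cite{RV,W2}, and Lossin~\cite{Lossin} treats LARI adjunctions through initial sections. Riehl--Shulman define \emph{discrete} two-sided families one variable at a time~\cite[Definition~8.28]{RS}, and this point of view is used for the discrete case in~\cite[Section~7]{W}.

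Our sixth condition is an instance of the phenomenon of non-canonical isomorphisms studied by Caccamo--Winskel~\cite{CW} and Lack~\cite{Lack}. There, too, naturality of some isomorphism makes a canonical map invertible.

\section{Synthetic fibered category theory: Background}\label{sec:prelim}

\subsection{Simplicial homotopy type theory}

We work in the type theory of~\cite{RS}, with function extensionality for $\Pi$-types and extension types. The variables $s,t$ range over $\Delta^1$. Reversing the order of $\Delta^1$ turns every proof into a proof of the dual statement.

Every function between Segal types is a functor, and every family of arrows between two such functions is natural~\cite[Section~6]{RS}. Rezk types are closed under pullbacks and powers by shapes. A family over a Rezk type is \emph{isoinner} if and only if its total type is Rezk~\cite[Section~4]{BW}. All base types below are Rezk and all families are isoinner.

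For a family $R:A\to\UU$, we write $x\to_u y$ for the type of dependent arrows over an arrow $u$ of $A$. Over any triangle in $A$, an inner horn in $R$ has a contractible type of fillers. This defines the composition of dependent arrows. When one of the two base arrows is an identity we use the degenerate triangle, and in a product we do so in each factor. An arrow is \emph{vertical} if it lies over an identity.

We will use that a fiberwise map is an equivalence if and only if its total map is one~\cite[Theorem~4.7.7]{HoTT}.

\subsection{Cocartesian families}

\begin{definition}[Cocartesian arrows, families, and functors, {\cite[Section~5]{BW}}]
An arrow $f:x\to_u y$ is \emph{cocartesian} if
\[ -\circ f:(y\to_w z)\longrightarrow(x\to_{wu}z) \]
is an equivalence for all $w$ and $z$. Equivalently, over any triangle in $A$ with first edge $u$, each outer horn in $R$ consisting of $f$ and a lift of the long edge has a contractible type of fillers.

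The family $R$ is \emph{cocartesian} if every $u:a\to a'$ and $x:R\,a$ admit a cocartesian lift $R_!(u,x):x\to_u u_!x$. A fibered functor is \emph{cocartesian} if it preserves cocartesian arrows. Dually, cartesian lifts are written $R^*(v,x):v^*x\to_v x$.
\end{definition}

Identities are cocartesian. Two cocartesian lifts of $u$ at $x$ factor uniquely through each other, so they differ by an isomorphism in a fiber, which is a Rezk type. This gives the following standard facts, cf.~\cite[Proposition~5.1.3]{BW}.
\begin{enumerate}
\item[(U1)] The type of cocartesian lifts of $u$ at $x$ is a proposition. Hence a fibered functor between cocartesian families is cocartesian as soon as it sends the chosen lifts to cocartesian arrows.
\item[(U2)] If $f$ is cocartesian and $k$ is vertical, then $k\circ f$ is cocartesian if and only if $k$ is invertible.
\end{enumerate}

\subsection{Adjunctions}

Let $G:N\to M$ be a function between Rezk types. An arrow $\eta:x\to Gy$ is \emph{universal} if the transposition map
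\[ \hom(y,y')\to\hom(x,Gy'),\qquad k\mapsto Gk\circ\eta, \]
is an equivalence for all $y'$. A \emph{left adjoint} $L\dashv G$ is a family of universal arrows $\eta_x:x\to GLx$, called the unit. It is a \emph{left adjoint right inverse (LARI)} if the unit is invertible. The dual notion is called a RARI.

Left adjoints are unique. A family $\eta_x:x\to GLx$ is a unit if and only if there is a family $\varepsilon_y:LGy\to y$ satisfying the triangle identities
\[ G\varepsilon_y\circ\eta_{Gy}=\id,\qquad \varepsilon_{Lx}\circ L\eta_x=\id . \]
The inverse transposition is then $m\mapsto\varepsilon\circ Lm$. For these facts see~\cite[Section~11, Theorem~11.23]{RS}.

\section{Fibered adjunctions and Chevalley criteria}\label{sec:one}

\subsection{Sums of adjunctions}

\begin{lemma}[Sums of adjunctions, cf.~{\cite[Theorem~B.1]{W}}]\label{lem:sum}
Let $M,N:C\to\UU$ be families. For each $c:C$, let $G_c:N\,c\to M\,c$ and $L_c:M\,c\to N\,c$ be functions and let $\eta_c:\id\Rightarrow G_cL_c$. Then every $\eta_c$ is the unit of an adjunction $L_c\dashv G_c$ if and only if the $\eta_c$ together form the unit of an adjunction $\sum_cL_c\dashv\sum_cG_c$. In that case the counit is formed by the counits of the fibers.
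\end{lemma}

\begin{proof}
The inclusions of the fibers into the total types are functors. So they carry the triangle identities in the fibers to the triangle identities in the total types.

Conversely, since the unit is vertical, the transposition map at $(c,x)$ and $(c,y)$ is the total map of a family of maps $(L_cx\to_wy)\to(x\to_wG_cy)$ indexed by $w:c\to c$. If it is an equivalence, then so is the member with $w\equiv\id_c$.
\end{proof}

We speak of a \emph{fibered adjunction over $C$} when these equivalent conditions hold.

\subsection{The Chevalley criteria}

Let $R:A\to\UU$ be a family with projection $\xi:D\to A$. The comma type
\[ \comma{\xi}{A}\defeq\sum_{u:A^{\Delta^1}}R(u\,0) \]
is fibered over $A$ by $u\,1$. Consider
\[ D\xrightarrow{\ \delta\ }D^{\Delta^1}\xrightarrow{\ \rho\ }\comma{\xi}{A},\qquad \iota\defeq\rho\delta, \]
where $\delta$ forms identity arrows and $\rho$ sends $f:x\to_uy$ to $(u,x)$.

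The connection square~\cite[Proposition~3.5]{RS} gives an arrow
\[ \nu_f\defeq\lambda t.\lambda s.f(s\vee t):f\to\delta(f\,1) \]
in $D^{\Delta^1}$. Both $\partial_1\nu_f$ and $\nu_{\delta d}$ are identities. So $\nu$ is the unit of an adjunction $\partial_1\dashv\delta$ with identity counit, and the same holds with $A$ in place of $D$. For $f:x\to_uy$ we put
\[ \eta_f\defeq\rho\,\nu_f:(u,x)\to\iota y . \]
This is the vertical arrow of $\comma{\xi}{A}$ with components $\nu_u$ and $f$.

An \emph{open box at $f:x\to_uy$} consists of a square in $A$ with side $u$, a lift $h$ of the opposite side, and a lift $m:x\to h\,0$ of the side that joins their sources. A \emph{filler} is a lift of the whole square that extends $f$, $m$ and $h$.

\begin{lemma}[Characterizations of cocartesian arrows]\label{lem:box}
For $f:x\to_uy$ the following are equivalent:
\begin{enumerate}
\item[(a)] The arrow $f$ is cocartesian.
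\item[(b)] Every open box at $f$ has a contractible type of fillers. That is, the map $\rho:\hom(f,h)\to\hom(\rho f,\rho h)$ is an equivalence for all $h:D^{\Delta^1}$.
\item[(c)] The arrow $\eta_f$ is universal for $\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut an open box along the diagonal. The inner horn $(m,h)$ has a contractible type of fillers. Hence the fillers of the box are equivalent to the fillers of the outer horn with first edge $f$ and long edge $h\circ m$. Every outer horn at $f$ arises in this way from a box in which $h$ is an identity, by gluing on a degenerate triangle. So (a) implies (b), and (a) follows from the cases $h\equiv\delta d$ of (b).

These cases amount to (c). Indeed, $\iota k\circ\eta_f=\rho(\delta k\circ\nu_f)$, so the transposition map of $\eta_f$ is the composite
\[ \hom(y,d)\xrightarrow{\ \simeq\ }\hom(f,\delta d)\xrightarrow{\ \rho\ }\hom(\rho f,\iota d).\qedhere \]
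\end{proof}

\begin{corollary}[Chevalley criteria, cf.~{\cite[Section~5.2]{BW}}]\label{cor:chev}
The family $R$ is cocartesian if and only if $\iota$ has a fibered left adjoint over $A$. In that case the adjoint is $(u,x)\mapsto u_!x$, with unit $\eta_{R_!(u,x)}$, and $(u,x)\mapsto R_!(u,x)$ is a LARI of $\rho$.
\end{corollary}

\begin{proof}
If $R$ is cocartesian, parts (c) and (b) of Lemma~\ref{lem:box} provide the two adjoints.

For the converse, let $u:a\to a'$. Since $\partial_1\dashv\delta$ has identity counit, the map $\partial_1:\hom(u,\delta a')\to\hom(a',a')$ is an equivalence. So its fiber over $\id_{a'}$ is contractible with center $\nu_u$. Hence every vertical arrow $(u,x)\to\iota y$ is of the form $\eta_f$. This applies to the unit of a fibered left adjoint, and then $f$ is cocartesian by Lemma~\ref{lem:box}.
\end{proof}

\section{Two-sided cartesian families}\label{sec:two}

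\subsection{Two-variable families}

As in~\cite{W}, we fix Rezk types $A,B$ and an isoinner family $P:A\to B\to\UU$. We write
\[ \varphi\equiv\langle\xi,\pi\rangle:E\to A\times B \]
for its projection, and $p,q$ for the projections from $A\times B$ to $A,B$. Let $\xi_b:E_b\to A$ be the projection of $P(-,b)$, and let $E^a$ be the total type of $P(a,-)$. The types of vertical arrows are
\[ \VertArr_\pi(E)\defeq\sum_{b:B}(E_b)^{\Delta^1},\qquad \VertArr_\xi(E)\defeq\sum_{a:A}(E^a)^{\Delta^1}. \]

From now on, $u:a\to a'$ denotes an arrow of $A$, $v:b'\to b$ an arrow of $B$, and $e$ an element of $P(a,b)$. We need three further types over $A\times B$:
\[
\begin{array}{l|c|c}
\text{type}&\text{elements}&\text{lying over}\\ \hline
X\defeq\comma{\xi}{A}\simeq\VertArr_q(A\times B)\times_{A\times B}E&(u,e)&(a',b)\\
Y\defeq\comma{B}{\pi}\simeq\VertArr_p(A\times B)\times_{A\times B}E&(e,v)&(a,b')\\
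F\defeq X\times_EY&(u,e,v)&(a',b')
\end{array}
\]
Inserting identity arrows gives a strictly commutative square over $A\times B$:
\begin{equation}\label{eq:square}
\begin{tikzcd}
E \arrow[r,"\iota^\pi"] \arrow[d,"\iota_\xi"'] & Y \arrow[d,"i"]\\
X \arrow[r,"j"'] & F
\end{tikzcd}
\end{equation}
Note that $X\simeq\sum_b\comma{\xi_b}{A}$, and that $\iota_\xi$ is the sum of the maps $\iota$ of the families $P(-,b)$. The sum of their maps $\rho$ is the \emph{sliced Leibniz cotensor} $\rho_B:\VertArr_\pi(E)\to X$. Dually, there is $\rho^A:\VertArr_\xi(E)\to Y$.

\subsection{Cocartesianness on the left}

\begin{definition}[{\cite[Definitions~3.4 and~4.1]{W}}]
The family $P$ is \emph{cocartesian on the left} if $\xi$ is a cocartesian fibration and $\pi$ sends $\xi$-cocartesian arrows to isomorphisms. The map $\varphi$ is a \emph{cocartesian fibration sliced over $B$} if every arrow $(u,\id_b)$ has a $\varphi$-cocartesian lift at every $e$. The dual notions are \emph{cartesian on the right} and \emph{cartesian fibration sliced over $A$}.
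\end{definition}

\begin{proposition}[One variable at a time, cf.~{\cite[Proposition~4.3]{W}}]\label{prop:left}
The following are equivalent:
\begin{enumerate}
\item[(a)] For every $b:B$, the family $P(-,b)$ is cocartesian.
\item[(b)] The family $P$ is cocartesian on the left.
\item[(c)] The map $\xi$ is a cocartesian fibration and $\varphi:\xi\to_Ap$ is a cocartesian functor.
\item[(d)] The map $\varphi$ is a cocartesian fibration sliced over $B$.
\item[(e)] The map $\iota_\xi$ has a fibered left adjoint $\tau_\xi$ over $A\times B$.
\end{enumerate}
In that case, being cocartesian for $P(-,b)$, for $\xi$, and for $\varphi$ are equivalent properties of an arrow over $(u,\id_b)$. Writing $P_!(u,e):e\to u_!e$ for the lifts in \textup{(a)}, we have $\tau_\xi(u,e)=u_!e$, and $\chi_B(u,e)\defeq P_!(u,e)$ is a fibered LARI of $\rho_B$ over $B$.
\end{proposition}

\begin{proof}
Corollary~\ref{cor:chev}, applied to $P(-,b)$ for each $b$, gives (a)$\iff$(e) and the formulas for $\tau_\xi$ and $\chi_B$.

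By (U1) and completeness of $B$, condition (b) says that each $u$ has, at each $e$, a $\xi$-cocartesian lift over $(u,\id_b)$. Condition (c) says the same, because the arrows $(u,\id_b)$ are the $p$-cocartesian lifts.

Let $f:x\to y$ lie over $(u,\id_b)$. The precomposition map that tests whether $f$ is $\xi$-cocartesian is the total map, over the arrows $w':b\to b''$ of $B$, of the maps
\[ -\circ f:(y\to_{(w,w')}z)\longrightarrow(x\to_{(wu,w')}z). \]
So $f$ is $\xi$-cocartesian if and only if it is $\varphi$-cocartesian. Taking $w'\equiv\id_b$ shows that it is then cocartesian for $P(-,b)$. Hence (b)$\iff$(d)$\implies$(a).

Finally, assume (a) and let $f$ be cocartesian for $P(-,b)$. By (U1) we may take $f\equiv P_!(u,e)$. By Lemma~\ref{lem:sum}, the adjunctions of Corollary~\ref{cor:chev} sum over $b$ to an adjunction $\tau_\xi\dashv\iota_\xi$ between $X$ and $E$. Its unit at $(u,e)$ is $\eta_f$, now formed for $\xi$. So $f$ is $\xi$-cocartesian by Lemma~\ref{lem:box}. This proves (b) and the claim about arrows.
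\end{proof}

When $\tau_\xi$ is regarded as a functor over $B$, we denote it by $\tau_B$. Dually, if every $P(a,-)$ is cartesian, with lifts $P^*(v,e):v^*e\to e$, we obtain a fibered RARI $\chi^A$ of $\rho^A$ and a fibered adjunction $\iota^\pi\dashv\tau^\pi$. Here $\tau^\pi(e,v)=v^*e$, and the counit $\varepsilon_{(e,v)}$ has $E$-component $P^*(v,e)$.

\subsection{Induced fibrations and adjoints}

\begin{lemma}[Cartesian arrows in $X$ and $\VertArr_\pi(E)$]\label{lem:lifts}
Suppose that every $P(a,-)$ is cartesian.
\begin{enumerate}
\item[(a)] The map $X\to B$ is a cartesian fibration. The lift of $v$ at $(u,e)$ is $\lambda s.(u,P^*(v,e)(s))$.
\item[(b)] The map $\VertArr_\pi(E)\to B$ is a cartesian fibration. An arrow is cartesian for it if and only if its images under $\partial_0,\partial_1:\VertArr_\pi(E)\to E$ are $\pi$-cartesian.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply the dual of Proposition~\ref{prop:left} to the family $(u,b)\mapsto P(u\,0,b)$ over $A^{\Delta^1}\times B$, whose total type is $X$.

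For (b), take $v:b'\to b$ and $f:\Delta^1\to E_b$, and put $k(s)(t)\defeq P^*(v,f\,t)(s)$. A filler of an outer horn at $k$ is a family, indexed by $t$, of fillers of outer horns at the $\pi$-cartesian arrows $P^*(v,f\,t)$. Products of contractible types are contractible, so $k$ is a cartesian lift of $v$ at $f$.

Now consider the type of all lifts of $v$ at $f$ whose images under $\partial_0$ and $\partial_1$ are cartesian. An element consists of cartesian lifts of $v$ at $f\,0$ and at $f\,1$, together with a filler of the dual open box that they form with $f$. This type is contractible by the duals of (U1) and Lemma~\ref{lem:box}. The type of cartesian lifts of $v$ at $f$ is also contractible. Both contain $k$, so the two conditions on a lift agree.
\end{proof}

\begin{lemma}[The remaining adjoints]\label{lem:adj}
Suppose that $\tau_\xi$ and $\tau^\pi$ exist. Then there are fibered adjunctions $\ell\dashv i$ and $j\dashv r$ over $A\times B$, with
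\[ \ell(u,e,v)=(u_!e,v),\qquad r(u,e,v)=(u,v^*e). \]
The unit and counit of $j\dashv r$ are those of $\iota^\pi\dashv\tau^\pi$, with $u$ held constant. The mate $\ell j\Rightarrow\iota^\pi\tau_\xi$ of the square~\eqref{eq:square} is the identity.
\end{lemma}

\begin{proof}
The fiber of $i$ over $(a',b')$ is the sum, over all $b$ and $v:b'\to b$, of the maps $\iota_\xi:P(a',b)\to X(a',b)$. Lemma~\ref{lem:sum} gives $\ell$, and dually $r$.

The mate is the transpose of $j\eta$, where $\eta$ is the unit of $\tau_\xi\dashv\iota_\xi$. By construction, $j\eta_{(u,e)}$ is the unit of $\ell\dashv i$ at $j(u,e)$. So its transpose is the identity.
\end{proof}

Write $\bar\varepsilon$ for the counit of $j\dashv r$. The mate of the identity $\iota^\pi\tau_\xi=\ell j$ with respect to the right adjoints is the fibered transformation $\theta$ with components
\begin{equation}\label{eq:mate}
\theta_z:\ \tau_\xi rz\xrightarrow{\ \text{unit}\ }\tau^\pi\iota^\pi\tau_\xi rz\equiv\tau^\pi\ell jrz\xrightarrow{\ \tau^\pi\ell\bar\varepsilon_z\ }\tau^\pi\ell z,\qquad z:F.
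\end{equation}

\subsection{Characterization of two-sided cartesian families}

\begin{definition}[Two-sided cartesian families, {\cite[Definition~4.6]{W}}]\label{def:2s}
Let $P$ be cocartesian on the left and cartesian on the right. Given $u,v,e$, there are a unique arrow $g:u_!v^*e\to u_!e$ over $(\id_{a'},v)$ and a unique arrow $\kappa:u_!v^*e\to v^*u_!e$ in $P(a',b')$ such that
\[ g\circ P_!(u,v^*e)=P_!(u,e)\circ P^*(v,e),\qquad P^*(v,u_!e)\circ\kappa=g. \]
The family $P$ is \emph{two-sided cartesian} if $\kappa$ is invertible for all $u,v,e$.
\end{definition}

\begin{theorem}[Characterization of two-sided families, cf.~{\cite[Theorem~4.8]{W}}]\label{thm:main}
For an isoinner family $P:A\to B\to\UU$ over Rezk types, the following are logically equivalent:
\begin{enumerate}
\item The family $P$ is two-sided cartesian.
\item The map $\pi$ is a cartesian fibration, $\varphi:\pi\to_Bq$ is a cartesian functor and a cocartesian fibration sliced over $B$, and the fibered LARI $\chi_B:X\to_B\VertArr_\pi(E)$ is a cartesian functor.
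\item The map $\pi$ is a cartesian fibration, $\varphi:\pi\to_Bq$ is a cartesian functor and a cocartesian fibration sliced over $B$, and the fibered left adjoint $\tau_B:X\to_BE$ is a cartesian functor.
\item The map $\xi$ is a cocartesian fibration, $\varphi:\xi\to_Ap$ is a cocartesian functor and a cartesian fibration sliced over $A$, and the fibered RARI $\chi^A:Y\to_A\VertArr_\xi(E)$ is a cocartesian functor.
\item The maps in~\eqref{eq:square} have fibered adjoints
\[ \tau_\xi\dashv\iota_\xi,\qquad\ell\dashv i,\qquad\iota^\pi\dashv\tau^\pi,\qquad j\dashv r \]
over $A\times B$, and the mate $\theta:\tau_\xi r\Rightarrow\tau^\pi\ell$ is a fibered isomorphism.
\item Every $P(-,b)$ is cocartesian, every $P(a,-)$ is cartesian, and there is an element of $\prod_{u,v,e}(u_!v^*e=_{P(a',b')}v^*u_!e)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:left}, its dual, and Lemma~\ref{lem:adj}, each of the six conditions without its last clause says that every $P(-,b)$ is cocartesian and every $P(a,-)$ is cartesian. We assume this and compare the last clauses.

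Given $u,v,e$, put $\gamma\defeq P^*(v,e)$ and
\[ S(t,s)\defeq P_!\big(u,\gamma(s)\big)(t):P(u\,t,v\,s). \]
The boundary of this square is
\[
\begin{tikzcd}[column sep=huge]
v^*e \arrow[r,"\gamma"] \arrow[d,"{P_!(u,v^*e)}"'] & e \arrow[d,"{P_!(u,e)}"]\\
u_!v^*e \arrow[r,"{\lambda s.u_!(\gamma(s))}"'] & u_!e.
\end{tikzcd}
\]
Its two triangles show that the bottom side satisfies the equation for $g$ in Definition~\ref{def:2s}. So we may take $g\equiv\lambda s.u_!(\gamma(s))$. Consider the condition
\begin{equation}\tag{$\dagger$}
g\text{ is cartesian for all }u,v,e.
\end{equation}
By the dual of Proposition~\ref{prop:left}, it does not matter whether this refers to $\pi$ or to $P(a',-)$.

\begin{description}
\item[$(1)\iff(\dagger)$] Apply the dual of (U2) to $g=P^*(v,u_!e)\circ\kappa$.

\item[$(2)\iff(\dagger)$] The functor $\chi_B$ sends the lift of Lemma~\ref{lem:lifts}(a) to $\lambda s.S(-,s)$. The images of this arrow under $\partial_0$ and $\partial_1$ are $\gamma$ and $g$. Since $\gamma$ is cartesian, the claim follows from Lemma~\ref{lem:lifts}(b) and the dual of (U1).

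\item[$(3)\iff(\dagger)$] The functor $\tau_B$ sends the same lift to $g$.

\item[$(5)\iff(\dagger)$] Let $z\equiv(u,e,v)$. By~\eqref{eq:mate}, $\theta_z$ is the transpose of $\ell\bar\varepsilon_z$, so
\[ \varepsilon_{\ell z}\circ\iota^\pi\theta_z=\ell\bar\varepsilon_z \]
in $Y(a',b')$. The $E$-component of $\bar\varepsilon_z$ is $\gamma$, and $\ell$ applies $u_!$ to this component. Projecting to $E^{a'}$ therefore gives $P^*(v,u_!e)\circ\theta_z=g$. Now apply the dual of (U2).

\item[$(1)\implies(6)$] The fiber $P(a',b')$ is Rezk, so an invertible $\kappa$ gives an identification.

\item[$(6)\implies(5)$] Cartesian lifts of identities are identities. So the unit of $\iota^\pi\dashv\tau^\pi$ is invertible, and by Lemma~\ref{lem:adj} so is the unit of $j\dashv r$. By a triangle identity, $r\bar\varepsilon_z$ is invertible, and hence so is $\tau_\xi r\bar\varepsilon_z$. By function extensionality, (6) identifies $\tau_\xi r$ and $\tau^\pi\ell$ as functions $F(a',b')\to P(a',b')$. Thus $\tau^\pi\ell\bar\varepsilon_z$ is invertible too, and both arrows in~\eqref{eq:mate} are isomorphisms.

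\item[$(4)\iff(6)$] We have shown $(2)\iff(6)$. Dualizing and exchanging $A$ with $B$ turns (2) into (4) and (6) into itself.\qedhere
\end{description}
\end{proof}

\begin{remark}[Comparison with the original statement]
Conditions (1)--(5) are those of~\cite[Theorem~4.8]{W}, in the same order. Two points of wording differ. First, the statement there calls $\tau_B$ a LARI. The functor meant is the fibered left adjoint of~\cite[Theorem~3.5]{W}, whose counit is invertible. Second, it displays the fibers of $F$ as $(\comma{a}{A})\times(\comma{B}{b})\times P(a,b)$. These are the fibers for the projection to $(a,b)$, whereas the adjunctions are fibered for the projection to $(a',b')$. In either indexing, the condition concerns all triples $(u,e,v)$.

One may also define $\kappa$ by performing the two factorizations in the opposite order, or form the mates in the opposite order. This gives the duals of (1) and (5), which are again equivalent to (6).
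\end{remark}

\section{Conclusion}

The proof is short because quantification in simplicial type theory ranges over generalized elements. A choice of lifts for every $b:B$ can be evaluated along an arrow of $B$, so it carries more information than a choice for each object of an ordinary $\infty$-category. This is what makes Proposition~\ref{prop:left}(a) sufficient and what produces the square $S$. It also makes the identifications in condition~(6) natural. Consequently, to show that a family is two-sided cartesian it suffices to construct lifts in each variable and to give a family of identifications between the two iterated transports.

\end{document}
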